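# On the Capacity Region of the Symmetric Linear Deterministic Interference Channel with a Cognitive Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the two-user Interference Channel with a Cognitive Relay (ICCR), in which a third transmitter knows both messages in advance. Dytso, Rini, Devroye and Tuninetti determined the capacity region of its symmetric Linear Deterministic Approximation (LDA) in most parameter regimes. A short, self-contained proof of their capacity theorem is given here by cutting each received signal at the highest level that the relay reaches. Below the cut, a single relaying rule removes all interference. Above it lies an ordinary interference channel. The argument yields the capacity region for all parameters, including those previously left open. It also corrects the region asserted in one sub-regime, where a claimed corner point is not achievable.

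## I. Introduction

A wireless node that obtains its neighbors' messages over a backhaul can forward their data, and it can also cancel the interference they cause each other. The ICCR models this situation as a two-user Interference Channel (IC) together with a Cognitive Relay (CR) that knows both messages. We study its symmetric LDA, in which signals are binary vectors and channel gains are shifts [5].

*Past Work:* The ICCR was introduced in [2], and general outer bounds were derived in [3], [4]. The closest work is that of Dytso, Rini, Devroye and Tuninetti [1]. Their main capacity result, [1, Theorem 5], gives the capacity region of the symmetric LDA in their Regimes I to V and VI.1. It also gives the sum-capacity on a strip of the remaining parameters, and asserts the whole region where that strip meets Regime VI.4.

Their converse combines a bound from [4] with a multi-letter bound for semi-deterministic channels, which is then single-letterized and optimized over the inputs. Their achievability proof uses time division and five regime-specific relaying schemes, two of them specified through diagrams. We know of no later proof.

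We borrow the following ideas, and prove what we need of each.

- Having the CR send the sum of the two interference signals is due to [3, Section IV-A]. In [1] this rule provides private bits to both users, and in some regimes further bits are stacked on top.
- The pre-subtraction at the sources is Tomlinson–Harashima precoding [9], applied across levels.
- The way our entropy bounds are combined is that of El Gamal and Costa [6] for the deterministic IC; see also [7].
- Repeating bits on different levels of an IC appears in [7], [8], and our last code resembles the layout in [8].

*Contributions:* Our observation is that the levels reached by the CR separate exactly from those above them, in both the converse and the achievability. This gives:

1. a converse that follows from Fano's inequality and one entropy identity, with no single-letterization and no optimization over inputs;
2. a single relaying rule, after which only three one-shot codes for a channel *without* a relay are needed;
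3. the capacity region for all parameters.

All regions and sum-capacities of [1, Theorem 5] follow, except for the region asserted in Regime VI.4. That assertion is false, and we prove the correct region in its place (Remark 2). The results of [1] on general and Gaussian channels are neither used nor reproved.

*Paper Organization:* Section II defines the channel. Section III states the outer bound, which is proved in the Appendix. Section IV shows that it is achievable, and Section V concludes.

*Notation:* We write $[n_1:n_2]$ for the integers $\ell$ with $n_1\le\ell\le n_2$, and $[x]^+=\max\{x,0\}$. Addition modulo 2 is denoted by $\oplus$, and entropies are in bits. The index $k\in\{1,2\}$ denotes either user, and $j$ always denotes the other one.

## II. Channel Models

### A. The Memoryless ICCR

The messages $W_1,W_2$ are independent, and $W_k$ is uniform on $[1:2^{nR_k}]$. Source $k$ sends $X_k^n(W_k)$, the CR sends $X_0^n(W_1,W_2)$, and destination $k$ estimates $W_k$ from $Y_k^n$. A non-negative pair $(R_1,R_2)$ is achievable if both error probabilities can be made to vanish as $n\to\infty$. The capacity region is the closure of the set of achievable pairs. It is convex by time sharing.

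### B. The Symmetric LDA

Let the non-negative integers $s,t,c$ be the strengths of the direct, interfering and relay links ($n_{\rm S},n_{\rm I},n_{\rm C}$ in [1]). Put

$$q=\max\{s,t\},\qquad m=\max\{q,c\},\qquad d=|s-t|.$$

Inputs and outputs are vectors in $\mathbb F_2^m$. We number their *levels* $1,\dots,m$ from the bottom and set $x[\ell]=0$ for $\ell>m$. The down-shift is $(\mathbf Sx)[\ell]=x[\ell+1]$, so that $\mathbf S^m=0$. The channel is

$$Y_k=\mathbf S^{m-s}X_k\oplus \mathbf S^{m-t}X_j\oplus \mathbf S^{m-c}X_0. \tag{1}$$

When $s>0$ we also use the normalized quantities $\alpha=t/s$, $\beta=c/s$ and $r_k=R_k/s$.

## III. Outer Bounds

The CR reaches only the lowest $c$ levels of each output. Discarding them leaves

$$\mathbf S^cY_k=\mathbf S^{m-a}X_k\oplus\mathbf S^{m-b}X_j,\qquad a=[s-c]^+,\quad b=[t-c]^+. \tag{2}$$

This is an IC without a relay, which we call the *upper channel*. The discarded levels are worth at most $c$ bits to each user, so the excess rates $\rho_k=R_k-c$, which may be negative, must be carried by the upper channel. Define

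$$N=\max\{a,b\},\qquad p=[a-b]^+,\qquad e=\max\{b,p\}. \tag{3}$$

**Theorem 1.** *Every rate pair in the capacity region of (1) satisfies, for $k=1,2$,*

$$\rho_k\le a, \tag{4a}$$

$$\rho_1+\rho_2\le\min\{N+p,\ 2e\}, \tag{4b}$$

$$2\rho_k+\rho_j\le N+p+e, \tag{4c}$$

$$R_1+R_2\le\begin{cases}m+q,& s\ne t,\\ m,& s=t.\end{cases} \tag{4d}$$

The proof is in the Appendix.

*Remark 1.* For $c\le t<s$, the second bound in (4b) reads $R_1+R_2\le 2\max\{s-t,\,t-c\}+2c$. Its counterpart in [1] is $2\max\{s-t,\,t\}+2c$. Discarding the lowest $c$ levels first avoids counting them twice.

## IV. Capacity for the Symmetric LDA

The regimes below are named as in [1].

**Theorem 2.** *For all $(s,t,c)$, the capacity region of (1) is the set of non-negative rate pairs satisfying (4). For $s>0$ it takes the following forms.*

*(i) If $\alpha=1$, it is $r_1+r_2\le\max\{1,\beta\}$.*

*(ii) If $\alpha\ne1$ and $\max\{\alpha,\beta\}\ge1$ (Regimes I to IV), it is*

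$$r_k\le\max\{1,\beta\},\qquad r_1+r_2\le\beta+\max\{1,\alpha\}.$$

*(iii) If $\alpha\le\beta<1$ (Regime V), it is the square $r_k\le1$.*

*(iv) If $\beta\le\alpha<1$ (Regime VI), then, with $\gamma=\max\{\alpha,1-\alpha+\beta\}$, it is*

$$r_k\le1,\qquad r_1+r_2\le\min\{2-\alpha+\beta,\ 2\gamma\},\qquad 2r_k+r_j\le2-\alpha+\beta+\gamma. \tag{5}$$

*In particular, for $\beta\le\alpha\le1/2$ (Regime VI.1) the region is $r_k\le1$, $r_1+r_2\le2(1-\alpha+\beta)$. For $\beta\le3\alpha-2$ and $\alpha<1$, the normalized sum-capacity is $2-\alpha+\beta$.*

*Proof.* By Theorem 1 only achievability remains. In each case we keep some of the inequalities (4) and achieve the dominant corner points of the region they define. Exchanging the users, time sharing and lowering rates then achieve that whole region. It therefore equals both (4) and the capacity region. Every code below has block length one and makes no errors.

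*a) Case $s=t$.* Let only the stronger of source 1 and the CR transmit. This achieves $(R_1,R_2)=(m,0)$, the corner of (4d).

*b) The relaying rule for $s\ne t$.* From now on $d\ge1$. Put $G_k=\mathbf S^{m-q}X_k$ and $G_0=\mathbf S^{m-c}X_0$. Source $k$ chooses $G_k$ freely on the levels $[1:q]$, and the CR chooses $G_0$ freely on $[1:c]$. All higher levels are zero. Then (1) becomes

$$Y_k[\ell]=\begin{cases}G_k[\ell]\oplus G_j[\ell+d]\oplus G_0[\ell],& s>t,\\ G_k[\ell+d]\oplus G_j[\ell]\oplus G_0[\ell],& s<t.\end{cases} \tag{6}$$

On each level $\ell\le\min\{c,q\}$, the CR sends the sum of the two interference terms, that is, of the middle terms of (6) for $k=1$ and $k=2$. It can do so because it knows both messages. In either case of (6), destination $k$ then receives

$$Y_k[\ell]=G_k[\ell]\oplus G_k[\ell+d].$$

Source $k$ first fills its levels above $c$ in any way it likes. It then takes fresh message bits $w_k[\ell]$ and sets

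$$G_k[\ell]=w_k[\ell]\oplus G_k[\ell+d]\qquad\text{for }\ell=\min\{c,q\},\dots,1,\text{ in this order.}$$

This gives $Y_k[\ell]=w_k[\ell]$. By (6), these choices do not affect any output level above $c$. *Hence each user obtains $\min\{c,q\}$ bits in addition to whatever is sent over the upper channel.*

If $c\ge q$, neither source reaches the levels $[q+1:c]$, and the CR fills them with further bits of user 1. This achieves $(R_1,R_2)=(c,q)$. That is the corner of (4a) and (4d), which here read $R_k\le c$ and $R_1+R_2\le c+q$.

Assume henceforth that $c<q$, so that $N=q-c$. Each user already has $c$ bits, and it remains to achieve the corners $(\rho_1,\rho_2)$ on the upper channel. With $x_k[\ell]=G_k[c+\ell]$ and $y_k[\ell]=Y_k[c+\ell]$, this channel is

$$y_k[\ell]=\begin{cases}x_k[\ell]\oplus x_j[\ell+d],& s>t,\\ x_k[\ell+d]\oplus x_j[\ell],& s<t,\end{cases}\qquad \ell\in[1:N], \tag{7}$$

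where $x_k[\ell]=0$ for $\ell>N$. Levels that a code does not mention are set to zero. A *$u$-periodic word* consists of $u$ message bits repeated cyclically over an interval of at least $u$ levels. Any $u$ consecutive levels of that interval determine the word.

*c) Case $s<t$.* Here $a=[N-d]^+$ and $p=0$. We keep $\rho_k\le a$ and $\rho_1+\rho_2\le N$. The corner is $(a,u)$ with $u=\min\{a,d\}$, and there is nothing to send if $a=0$.

Otherwise, on the $a$ levels $[d+1:N]$, source 1 sends $a$ message bits and source 2 sends a $u$-periodic word.

- Destination 1 sees $x_2$ alone on its top $u$ levels, since $u\le d$. It learns the periodic word, subtracts it, and reads its $a$ bits.
- Destination 2 sees $x_2[d+1],\dots,x_2[d+u]$ alone on the levels $[1:u]$, since $x_1$ vanishes there.

*d) Case $s>t$ and $N\le2d$.* Here $a=N$, $b=[N-d]^+$ and $p=N-b=\min\{N,d\}$, so $b\le p=e$. We keep $\rho_k\le N$ and $\rho_1+\rho_2\le2p$. The corner is $(N,p-b)$.

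Source 1 sends message bits on all $N$ levels, and source 2 on $[b+1:p]$.

- Destination 1 sees no interference, since $p\le d$.
- Destination 2 sees no interference above level $b$, since $b+d\ge N$.

*e) Case $s>t$ and $N>2d$.* Here $a=N$, $p=d$ and $e=b=N-d$. With $u=\min\{d,N-2d\}$, the bounds (4a)–(4c) read

$$\rho_k\le N,\qquad \rho_1+\rho_2\le N+u,\qquad 2\rho_k+\rho_j\le2N.$$

As $N\ge3u$, the corners are $(N,0)$, $(N-u,2u)$ and their mirror images. The first is achieved with $x_2=0$.

For the second, source 1 sends message bits on all levels outside $[d+1:d+u]$. Source 2 sends $u$ message bits on $[1:u]$, and $u$ more as a $u$-periodic word on $[2d+1:N]$.

- Destination 1 sees $x_2[2d+1],\dots,x_2[2d+u]$ alone on the levels $[d+1:d+u]$, and so learns the periodic word. Since $u\le d$, this word is its only interference. It subtracts the word and reads its $N-u$ bits.
- Destination 2 sees no interference on $[1:u]$, because of the gap left by source 1. It sees none on its top $u$ levels, since $u\le d$. It thus reads all its $2u$ bits.

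This proves that (4) is the capacity region.

*f) Evaluation in Regimes I to VI.* Form (i) is case a). In (ii), either $c\ge q$, which was settled in b), or we are in case c). The bounds kept there read $R_k\le\max\{s,c\}$ and $R_1+R_2\le c+t$. In (iii) we have $b=0$ and $a=N=p=e=s-c$, so (4) reduces to $R_k\le s$.

In (iv) we have $a=N=s-c$, $p=s-t$ and $e=\gamma s-c$, which turns (4a)–(4c) into (5). If $\alpha\le1/2$, then $\gamma=1-\alpha+\beta\le1$ and $2-\alpha+\beta=1+\gamma$. In that case $r_k\le1$ and $r_1+r_2\le2\gamma$ imply the rest of (5). Finally, $\beta\le3\alpha-2$ means $N\ge3d$. Case e) then applies with $u=d$, and the sum-capacity is $N+d+2c=(2-\alpha+\beta)s$. ∎

*Remark 2 (Comparison with [1, Theorem 5]).* The regions above for $\alpha=1$ and for Regimes I to V and VI.1 are those of [1]. The sum-capacity in [1] is stated on the strip

$$4\alpha-3\le\beta\le3\alpha-2,\qquad 2/3\le\alpha\le1.$$

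The endpoint $\alpha=\beta=1$ falls under (i). On the rest of the strip, Theorem 2 gives the same value as [1] and does not need the condition $4\alpha-3\le\beta$.

The last clause of [1, Theorem 5] concerns the part of this strip in Regime VI.4, where $\alpha+\beta\ge1$ and $\alpha<1$. There, [1] identifies the capacity region with the pentagon $r_k\le1$, $r_1+r_2\le2-\alpha+\beta$. This cannot hold. On the strip $\gamma=\alpha$, so by (5) the capacity region is

$$r_k\le1,\qquad r_1+r_2\le2-\alpha+\beta,\qquad 2r_k+r_j\le2+\beta.$$

The pentagon's corner $(1,1-\alpha+\beta)$ violates the last bound by $1-\alpha$. For example, when $(s,t,c)=(5,4,2)$ the pentagon contains $(R_1,R_2)=(5,3)$, whereas (4c) gives $2R_1+R_2\le12$. The true dominant corners are $(5,2)$, $(4,4)$ and $(2,5)$.

## V. Conclusion

We obtained the capacity region of the symmetric LDA by separating the levels that the CR reaches from those it does not. When $s\ne t$ and $c\le\max\{s,t\}$, the channel has the same capacity region as an IC with link strengths $[s-c]^+$ and $[t-c]^+$, operated alongside two private noiseless links of $c$ bits each. This reproves the capacity theorem of [1], corrects its last clause, and settles the regimes it left open. The relaying rule uses the symmetry of the gains, and we make no claim about asymmetric or Gaussian channels.

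## Appendix

### Proof of Theorem 1

Fix a sequence of codes with vanishing error probabilities, and let $\mathbf S$ act on sequences symbol by symbol. Following (2), put

$$D_k=\mathbf S^{m-a}X_k^n,\qquad V_k=\mathbf S^{m-b}X_k^n,\qquad T_k=\mathbf S^cY_k^n=D_k\oplus V_j.$$

The output $Y_k^n$ is determined by $T_k$ and $nc$ further bits. Moreover, $D_k$ is a function of $W_k$, while $V_j$ is independent of $W_k$. Fano's inequality therefore gives, with $\epsilon_n\to0$,

$$n(\rho_k-\epsilon_n)\le I(W_k;Y_k^n)-nc\le I(W_k;T_k)=H(T_k)-H(V_j)=:J_k. \tag{8}$$

The sequences $D_k$ and $V_k$ list the top $a$ and the top $b$ bits of each symbol of $X_k^n$. Hence $V_k$ determines $D_k$ above level $p$. Since $V_j$ vanishes above level $b$, it follows that $V_k$ determines $T_k$ above level $e$. Also, $T_k$ vanishes above level $N$, and $H(T_k)\le H(D_k)+H(V_j)$. Substituting these facts into (8) gives

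$$J_k\le nN-H(V_j), \tag{9a}$$

$$J_k\le H(D_k)\le np+H(V_k), \tag{9b}$$

$$J_k\le ne+H(V_k)-H(V_j). \tag{9c}$$

The first inequality in (9b) gives $J_k\le na$. In each of the following sums all entropies cancel.

- Adding (9a) for user 1 and (9b) for user 2 gives $J_1+J_2\le n(N+p)$.
- Adding (9c) for both users gives $J_1+J_2\le2ne$.
- Adding (9a) and (9b) for user $k$ and (9c) for user $j$ gives $2J_k+J_j\le n(N+p+e)$.

Dividing by $n$ and letting $n\to\infty$ proves (4a)–(4c).

For (4d), Fano's inequality gives

$$n(R_1+R_2-2\epsilon_n)\le H(Y_1^n,Y_2^n)\le nm+H(Y_1^n\oplus Y_2^n).$$

By (1), $Y_1\oplus Y_2=(\mathbf S^{m-s}\oplus\mathbf S^{m-t})(X_1\oplus X_2)$. This vector vanishes above level $q$, and it is identically zero if $s=t$. The last entropy is therefore at most $nq$, and it is zero if $s=t$. ∎
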